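\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}[2]{\{#1\mid #2\}}
\newcommand{\tri}{\mathrel{\lhd}}
\newcommand{\eq}{\simeq}
\newcommand{\imp}{\;\Longrightarrow\;}

\begin{document}

\begin{center}
{\bf A SHORT PROOF OF THE FUNDAMENTAL THEOREM\\ OF MONOTONE GAMES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 20pt

\centerline{\bf Abstract}

\noindent
Selinger's fundamental theorem of monotone games says that every
passable game over a poset with top and bottom is equivalent to a
monotone game. We prove it directly from the definitions, by one
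induction in which each move is replaced by a choice between that move
and a simulated pass. The argument needs neither semi-monotone games
nor the theory of left and right equivalence, and it applies to
infinite games as well as finite ones. It multiplies the depth of a
game by at most 5, and we show that this factor is optimal.

\section{Introduction}

In Hex, an extra stone never hurts its owner. Selinger \cite{Selinger}
built a combinatorial game theory around this fact. Its games end in
outcomes taken from a partially ordered set, and a game is called
\emph{monotone} when every move, in every position, is good for the
player who makes it. Because simplifying a game can destroy
monotonicity, it is more convenient to work with \emph{passable} games,
where each non-terminal position only needs to offer one good move to
one of the players. The fundamental theorem of monotone games
\cite[Thm.~6.5]{Selinger} says that these two classes have the same
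values.

In this paper, we give a simpler proof of that theorem. The idea is
that a move cannot be harmful if the player may afterwards treat it as
a pass. We therefore replace each left option of a game $G$ by a small
game in which Left chooses between the original option and passing,
and we do the same for Right. This makes all options good, and it
preserves the value because nobody gains from passing. A literal pass
would lead back to $G$ and make the construction circular. However,
the one good option that $G$ is known to have provides a substitute
for the pass, and that option is covered by the induction hypothesis.

\subsection{Related Work}

The only earlier proof that we know of is the one in
\cite[Sec.~6.3]{Selinger}; later papers such as \cite{DS,DSW} quote
the theorem from there. That proof consists of two inductions. The
first uses the gift horse lemma to convert a passable game into a
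\emph{semi-monotone} one, where both players always have a good move.
The second converts a semi-monotone game into a monotone one by merging
all of a player's options into a single option. The merging is
justified by left and right orders and equivalences on sets of games,
which are developed for the purpose in \cite[Sec.~5]{Selinger}. We
treat the options one at a time instead, and we use no intermediate
class of games, no relations on sets of games, and no lemma about
adding or substituting options. The only prerequisites left are that
the order is transitive and that $\top$ and $\bot$ are its extremes.

Our building blocks do come from the earlier work. The games
$\g{\top}{X}$ and $\g{X}{\bot}$, the trick of nesting them to obtain
monotone games, and the use of $\g{H}{\bot}$ for a good left option $H$
are all due to Selinger \cite[Lemmas~6.7--6.9]{Selinger}.
Lemma~\ref{lem-forcing} below is observed in the proof of
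\cite[Prop.~4.13]{Selinger}, and Lemma~\ref{lem-monotone} is a special
case of \cite[Lemma~6.7]{Selinger}. Demer, Selinger, and Wang
\cite{DSW} use similar forcing and choice gadgets to realize finite
passable games as set coloring games, taking the fundamental theorem
as an input. What we add is Lemma~\ref{lem-replacement}, the resulting
one-step proof, and the sharp bound on depth.

\subsection{Contents}

Section~\ref{sec-games} contains the definitions and proves the two
prerequisites. In Section~\ref{sec-fundamental}, we prove the
fundamental theorem. In Section~\ref{sec-depth}, which is not needed
for that proof, we show that the nesting in our construction cannot be
shortened. Section~\ref{sec-conclusion} states an open problem.

\section{Games over a Poset}\label{sec-games}

The material in this section is from \cite[Secs.~4 and~6.1]{Selinger}.
We include the proofs to keep the paper self-contained. Throughout,
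$A$ is a poset with a greatest element $\top$ and a least element
$\bot$.

\subsection{Definitions}

\begin{definition}[Game]
  The \emph{games} over $A$ are generated inductively by two rules.
  Each $a\in A$ is an \emph{atomic} game, which has no options. Any
  two non-empty sets of games $L,R$ form a \emph{composite} game
  $\g{L}{R}$, whose \emph{left options} are the members of $L$ and
  whose \emph{right options} are the members of $R$.
\end{definition}

The sets $L$ and $R$ may be infinite. The symbols $G^L$ and $G^R$
range over the left and right options of $G$. A \emph{position} of $G$
is a game reached from $G$ by moving to an option zero or more times.

\begin{definition}[Order]
  Two relations on games are defined by simultaneous recursion. We
  have $G\leq H$ when each of the following holds:
  \begin{itemize}
  \item[(A1)] $G^L\tri H$ for every $G^L$;
  \item[(A2)] $G\tri H^R$ for every $H^R$;
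  \item[(A3)] $G\tri H$, in case at least one of $G,H$ is atomic.
  \end{itemize}
  We have $G\tri H$ when one or more of the following holds:
  \begin{itemize}
  \item[(E1)] $G^R\leq H$ for some $G^R$;
  \item[(E2)] $G\leq H^L$ for some $H^L$;
  \item[(E3)] $G$ and $H$ are atomic, and $G$ is below or equal to $H$
    in $A$.
  \end{itemize}
  The games $G$ and $H$ are \emph{equivalent}, written $G\eq H$, when
  $G\leq H$ and $H\leq G$.
\end{definition}

On atomic games, both relations agree with the order of $A$.

\begin{definition}[Monotone game, passable game]
  A left option $G^L$ is \emph{good} if $G\leq G^L$, and a right
  option $G^R$ is \emph{good} if $G^R\leq G$. A game is
  \emph{monotone} if every option of each of its positions is good. It
  is \emph{passable} if each of its positions $H$ satisfies $H\tri H$.
\end{definition}

By (E1)--(E3), $H\tri H$ says exactly that $H$ is atomic or has a good
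option. In particular, monotone games are passable.

\begin{remark}[Duality]
  Swapping left and right options everywhere and reversing the order
  of $A$ reverses $\leq$ and $\tri$, and preserves monotonicity and
  passability. Hence every result comes with a dual.
\end{remark}

\subsection{Properties of the Order}

\begin{lemma}\label{lem-top}
  Every game $G$ satisfies $G\leq\top$, and dually $\bot\leq G$.
\end{lemma}

\begin{proof}
  We show $G\tri\top$ and $G\leq\top$ together by induction. The
  former holds by (E3) if $G$ is atomic, and by (E1) and the induction
  hypothesis otherwise. For the latter, (A1) is the induction
  hypothesis, (A2) is vacuous, and (A3) was just shown.
\end{proof}

\begin{lemma}[Transitivity]\label{lem-transitive}
  {\rm (a)} If $G\tri H\leq K$, then $G\tri K$.
  {\rm (b)} If $G\leq H\tri K$, then $G\tri K$.
  {\rm (c)} If $G\leq H\leq K$, then $G\leq K$.
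\end{lemma}

\begin{proof}
  We use induction on the triple $(G,H,K)$. For (a), consider why
  $G\tri H$ holds. If $G^R\leq H$, then $G^R\leq K$ by induction. If
  $G\leq H^L$, then $H^L\tri K$ by (A1), so $G\tri K$ by induction.
  Otherwise, $G\leq H$ are atomic, and $H\tri K$ by (A3). Then either
  $H\leq K^L$ for some $K^L$, and $G\leq K^L$ by induction, or $K$ is
  atomic, and $G\leq K$ in $A$. Each case gives $G\tri K$. Part (b) is
  dual. For (c), conditions (A1) and (A2) follow by induction from
  $G^L\tri H\leq K$ and $G\leq H\tri K^R$. If $G$ is atomic, then
  $G\tri H\leq K$, and if $K$ is atomic, then $G\leq H\tri K$. So (A3)
  follows from (a) and (b).
\end{proof}

\section{The Fundamental Theorem}\label{sec-fundamental}

\begin{theorem}[Fundamental theorem of monotone games]
  \label{thm-fundamental}
  Let $A$ be a poset with top and bottom elements. For every passable
  game $G$ over $A$, there is a monotone game $M$ over $A$ with
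  $M\eq G$.
\end{theorem}

\subsection{Forcing Games}

We abbreviate $X^+=\g{\top}{X}$ and $X^-=\g{X}{\bot}$.

\begin{lemma}\label{lem-forcing}
  Let $S$ be a non-empty set of games. If $X\tri G$ for all $X\in S$,
  then $\g{S}{\bot}\leq G$. In particular, $X\tri G$ implies
  $X^-\leq G$, and dually, $G\tri X$ implies $G\leq X^+$.
\end{lemma}

\begin{proof}
  Condition (A1) is the hypothesis. Conditions (A2) and (A3) hold
  because $\g{S}{\bot}\tri W$ for every game $W$, by (E1) and
  $\bot\leq W$.
\end{proof}

\begin{lemma}\label{lem-monotone}
  If $X$ and $Y$ are monotone, then so are $X^-$, $X^+$, and
  $\g{X^+,Y^+}{\bot}$.
\end{lemma}

\begin{proof}
  A right option $\bot$ is always good. Since $X\tri X$,
  Lemma~\ref{lem-forcing} gives $X^-\leq X$. So $X^-$ is monotone, and
  dually so are $X^+$ and $Y^+$. Every game $W$ satisfies $W\leq\top$,
  hence $W\tri X^+$ and $W\tri Y^+$. By Lemma~\ref{lem-forcing}, both
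  left options of $\g{X^+,Y^+}{\bot}$ are therefore good.
\end{proof}

\subsection{Proof of the Fundamental Theorem}

The next lemma supplies the replacement for a single option. In its
proof, $B$ stands for the original move and $C$ for the pass.

\begin{lemma}[Replacing an option]\label{lem-replacement}
  Suppose that $G\tri G$ and that each option $H$ of $G$ is equivalent
  to a monotone game $H'$. Then for each left option $H$ of $G$, there
  is a monotone game $P_H$ such that
  \[
    H\leq P_H \qquad\text{and}\qquad P_H\tri G\leq P_H.
  \]
  Dually, for each right option $J$ of $G$, there is a monotone game
  $Q_J$ such that $Q_J\leq J$ and $G\tri Q_J\leq G$.
\end{lemma}

\begin{proof}
  For a left option $H$, let $B_H=\g{H'}{\bot}$, which is monotone by
  Lemma~\ref{lem-monotone}. By (E2), we have $H\tri B_H$ and
  $H'\tri G$, so Lemma~\ref{lem-forcing} gives
  \[
    H\tri B_H\leq G.
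  \]
  Since $G\tri G$, the game $G$ has a good option $F$. Let $C=B_F$ if
  $F$ is a good left option, and $C=F'$ if $F$ is a good right option.
  In the first case $G\leq F\tri C\leq G$, and in the second case
  $G^R=F\leq C\leq F\leq G$. Either way, $C$ is monotone and
  \[
    G\tri C\leq G.
  \]
  Now fix a left option $H$, write $B=B_H$, and define
  \[
    K=\g{B^+,C^+}{\bot},\qquad P_H=K^+.
  \]
  The game $P_H$ is monotone by Lemma~\ref{lem-monotone}. Its other
  three properties are obtained as follows, where each implication is
  an instance of (E1), (E2), or Lemma~\ref{lem-forcing}:
  \[
  \begin{array}[b]{ccccccc}
    H\tri B &\imp& H\leq B^+ &\imp& H\tri K &\imp& H\leq P_H,\\
    G\tri C &\imp& G\leq C^+ &\imp& G\tri K &\imp& G\leq P_H,\\
    B,C\leq G &\imp& B^+,C^+\tri G &\imp& K\leq G &\imp& P_H\tri G.
  \end{array}
  \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-fundamental}]
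  We use induction on $G$. If $G$ is atomic, take $M=G$. If
  $G=\g{L}{R}$, the induction hypothesis lets us apply
  Lemma~\ref{lem-replacement}, and we take
  \[
    M=\g{P_H\ (H\in L)}{Q_J\ (J\in R)}.
  \]
  For $H\in L$, we have $H\tri M$ because $H\leq P_H$, and for
  $J\in R$, we have $G\tri Q_J$. Since $G$ and $M$ are composite, this
  proves $G\leq M$. Dually, $M\leq G$. The options of $M$ are
  monotone, and they are good because $M\leq G\leq P_H$ and
  $Q_J\leq G\leq M$. So $M$ is monotone.
\end{proof}

\begin{example}\label{exa-ab}
  Let $G=\g{a,b}{a}$, where $a,b\in A$ are incomparable. The right
  option $a$ is good, so we can take $C=a$. The left option $b$ is
  then replaced by
  \[
    P_b=\g{\top}{\g{\g{\top}{\g{b}{\bot}},\g{\top}{a}}{\bot}}.
  \]
  The same game appears in \cite[Example~6.10]{Selinger}, where the
  construction of that paper is applied to $G$ and the result is then
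  simplified to $\g{P_b}{a}$.
\end{example}

\section{The Depth of the Monotone Game}\label{sec-depth}

A game has \emph{depth at most $n$} if no sequence of moves in it,
alternating or not, is longer than $n$.

\begin{proposition}
  A passable game of depth at most $n$ is equivalent to a monotone
  game of depth at most $5n$.
\end{proposition}

\begin{proof}
  If all the games $H'$ in Lemma~\ref{lem-replacement} have depth at
  most $d$, then $B$ and $C$ have depth at most $d+1$. So $P_H$, and
  dually $Q_J$, has depth at most $d+4$, and $M$ has depth at most
  $d+5$. The claim follows by induction.
\end{proof}

One might hope to simplify the proof further by using a shallower
replacement than $P_H$. The following proposition rules this out. For
$n=1$, it concerns the game of Example~\ref{exa-ab}.

\begin{proposition}\label{prop-lower}
  Let $a_0,\ldots,a_n\in A$ be pairwise incomparable. Define $G_0=a_0$
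  and $G_k=\g{a_k,G_{k-1}}{a_k}$ for $1\leq k\leq n$. Then $G_n$ is a
  passable game of depth $n$, and every monotone game equivalent to it
  has depth at least $5n$.
\end{proposition}

\begin{proof}
  The definition of the order gives $a_k\leq G_k$ for all $k$, so
  $G_n$ is passable. We prove the bound by induction, the case $n=0$
  being trivial. Write $G=G_n$, $H=G_{n-1}$, $a=a_n$, and $b=a_{n-1}$.
  We have $b\nleq G$ by (A2), and $H\nleq a$ because $b\leq H$.
  Moreover, $a\tri G_k$ fails for all $k<n$: this is clear for $k=0$,
  and for $k>0$ it would require $a\leq a_k$ or $a\leq G_{k-1}$, and
  the latter implies $a\tri G_{k-1}$. We make two claims.
  \begin{enumerate}
  \item[(a)] If $H\tri K\leq G$, then $K$ has a left option $P$ with
    $H\leq P\tri G$.

    Proof: If $H\tri K$ held by (E1) or (E3), we would get
    $b\leq K\leq G$. So $H\leq P$ for some left option $P$ of $K$, and
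    $P\tri G$ by (A1).
  \item[(b)] If $H\leq P\tri G$ and $P\not\eq H$, then $P$ has a right
    option $K$ with $H\tri K\leq G$.

    Proof: Neither $P\leq a$ nor $P\leq H$ is possible, so $P\tri G$
    holds by (E1). Thus $K\leq G$ for some right option $K$ of $P$,
    and $H\tri K$ by (A2).
  \end{enumerate}
  Let $M\eq G$ be monotone, so that $H\tri M\leq G$. Applying (a) and
  (b) alternately, we obtain a sequence $M=K_1,P_1,K_2,P_2,\ldots$ in
  which each game is an option of the previous one. It cannot be
  infinite, so it ends with some $P_j\eq H$. Now
  $a\leq G\leq M\leq P_1$, which gives $a\tri P_1$, and therefore
  $P_1\not\eq H$. It also gives $a\tri K_2\leq P_2$, and therefore
  $P_2\not\eq H$. Hence $j\geq 3$, and $P_j$ is at least five moves
  away from $M$. By the induction hypothesis, the monotone game $P_j$
  has depth at least $5(n-1)$.
\end{proof}

\section{Conclusion and Future Work}\label{sec-conclusion}

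We proved the fundamental theorem of monotone games by replacing each
option with a game that combines it with a simulated pass, and we
showed that the resulting increase in depth is the least possible in
the worst case. The examples in Proposition~\ref{prop-lower} need
larger antichains as $n$ grows. At the other extreme, over a linear
order, passable games in canonical form are already monotone
\cite[Thm.~7.4]{Selinger}. We do not know the best asymptotic factor
for a fixed finite poset that is not linear, such as the five-element
poset of outcomes of a 3-terminal Hex region.

\begin{thebibliography}{9}

\bibitem{DS}
E.~Demer and P.~Selinger,
On 3-terminal positions in Hex,
arXiv:2507.08247, 2025.

\bibitem{DSW}
E.~Demer, P.~Selinger, and K.~Wang,
All passable games are realizable as monotone set coloring games,
in \emph{Games of No Chance 6}, MSRI Publications 71, 2025.
Also arXiv:2111.10351.

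\bibitem{Selinger}
P.~Selinger,
On the combinatorial value of Hex positions,
\emph{Integers} 22 (2022). Also arXiv:2101.06694.

\end{thebibliography}

\end{document}
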